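# Exact Anomalous Scaling of Antiplane Cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the anomalous scaling of a crack from linear elasticity and a random path law. An antiplane crack that obeys local symmetry up to random kinks of angle $\varphi$ has the global roughness exponent $\chi=1$. Its area-preserving profile has the local exponent $\chi_{loc}=1-\langle\varphi^2/(\pi^2-\varphi^2)\rangle$, which covers the range $3/4\le\chi_{loc}<1$. We obtain the asymptotic height-difference correlation function and prove that all moments scale with the same exponents, so the anomaly is not caused by jumps. An extension to three dimensions is given.

---

Cracks are rough over many decades of length [1], with an exponent often close to $0.8$. López and Schmittbuhl [2] found that one exponent is not enough. In granite they measured a local exponent $\chi_{loc}=0.79$ and a global one $\chi=1.2$, so that the roughness seen in a small window depends on the size of the whole system. The same behavior was later reported in wood [3] and in the random fuse model [4], a lattice version of antiplane elasticity.

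The origin of this behavior has remained unclear. Nukala *et al.* [5] observed numerically that removing the jumps due to overhangs suppresses multiscaling but not anomalous scaling, and asked why the size dependence should be a power law. The best understood analytical examples are growth equations rather than cracks, and have $\chi_{loc}=1/2$ [6,7] or $\chi_{loc}=1$ [8]. The value $1/2$ is also found in simulations of fractal fronts [9] and of the tensionless Kardar-Parisi-Zhang equation [10]. Small-slope elasticity of tensile cracks gives only logarithmic roughness [11].

In this Letter we prove the scaling form of Ref. [2] for a crack in an elastic body, with no small-slope approximation. The exponents are exact, the local one can take the value $0.79$, and the anomaly is present without jumps or multiscaling. The crack is two-dimensional and has $\chi=1$, so we do not claim to account for the granite data themselves.

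*Anomalous scaling.—* For a profile $h(x)$ let
$$G_p(l)=\langle|h(x+l)-h(x)|^p\rangle^{1/p},$$
and suppose that the global width of a sample of size $L$ grows as $L^\chi$. Family-Vicsek scaling [12] gives $G_2\sim l^\chi$. Scaling is *intrinsically anomalous* [2,6] when, for $l\ll L$,
$$G_2\sim l^{\chi_{loc}}L^{\chi-\chi_{loc}},\qquad \chi_{loc}<\min(1,\chi).\tag{1}$$
At a distance $t$ from the notch in a large sample, $L$ is replaced by $t^{1/z}$. The prefactor is then $t^{\beta_*}$, with $\beta_*=(\chi-\chi_{loc})/z$. One speaks of *multiscaling* when the exponents of $G_p$ depend on $p$.

*Crack model.—* The specimen is a simply connected domain $\Omega$, with points $u=x+iy$ and a traction-free boundary. The crack starts at one boundary point, and a dipole of antiplane forces acts at another. Let $\Phi$ map $\Omega$ conformally onto the upper half-plane $\mathbb H$, sending these points to $0$ and $\infty$. The basic example is the half-plane $x>0$ under uniform remote shear, for which $\Phi=iu$.

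The elastic problem is solved by conformal mapping [13]. Let $g_s=\Phi+2s/\Phi+\dots$ map the cracked specimen onto $\mathbb H$. The displacement is harmonic with Neumann conditions, so it is proportional to $\operatorname{Re}g_s$. The parameter $s$ is proportional to the energy released at fixed load. If $U_s$ is the image of the tip, Loewner's equation reads
$$\partial_sg_s=2/Z_s,\qquad Z_s=g_s-U_s.\tag{2}$$

In a homogeneous material, the principle of local symmetry [14] drives the crack along the ray $\arg Z_s=\pi/2$ [15]. We introduce disorder through random kinks, as Ref. [16] did for tensile cracks. At each step the crack follows the ray $\arg Z=(\pi+\varphi)/2$ until $s$ has increased by $\epsilon$. Since $Z$ varies as the square root of the distance to the tip, this is a kink of angle $\varphi$ in the specimen. The angles $\varphi\in(-\pi,\pi)$ are independent and have a common symmetric law. Kinks act until $s=S$, after which the crack runs undisturbed. We take the continuum limit $\epsilon\to0$ and then $S\to\infty$.

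Put $\nu=(\pi+\varphi)/2\pi$. One step is inverted by the slit map
$$Z\mapsto(Z+\nu c)^{1-\nu}\,(Z-(1-\nu)c)^{\nu},\qquad c=2\sqrt{\epsilon/[\nu(1-\nu)]}.$$
Its tip is the image of $(1-2\nu)c$. Each step therefore changes $U$ by $-4\varphi\sqrt{\epsilon/(\pi^2-\varphi^2)}$. By Donsker's theorem, $U_s$ converges to $\sqrt\kappa B_s$, where $B$ is a Brownian motion and
$$\kappa=16\left\langle\frac{\varphi^2}{\pi^2-\varphi^2}\right\rangle.\tag{3}$$
The limiting crack $\gamma$ is thus the Schramm-Loewner curve SLE$_\kappa$, and the steps are a known discretization of it [17]. By the martingale central limit theorem, unequal steps give the same limit if each is at most $\epsilon$ and is fixed before its kink is drawn.

We assume $0<\kappa\le4$, which is the range where $\gamma$ does not touch itself. Its fractal dimension is $D=1+\kappa/8$ [18].

The crack has overhangs, so its height must be defined. Let $m(u)=1$ on the piece to the right of the advancing crack, which is the lower piece in the basic example, and $m(u)=0$ on the other. In a closed window $[x_1,x_2]\times[-b,b]$ inside $\Omega$ we use the Gibbs dividing line
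$$h(x)=\int_{-b}^b m(x+iy)\,dy-b.\tag{4}$$
This *area-preserving profile* measures the amount of material in each column. It is the usual height when the crack is a graph inside the window.

The profile passes to the continuum limit. In the discrete model, $m(u)=1$ exactly when $\operatorname{Re}Z_S(u)>0$. For fixed $u$, $Z_S(u)$ converges with the driving function. For SLE, $\arg Z_S(u)$ tends to $0$ where $m=1$ and to $\pi$ where $m=0$ [19]. Since $|h|\le b$, all joint moments of the discrete profile converge to those of the SLE profile.

*Roughness exponents.—* Define
$$a=\frac8\kappa-1\ge1,\qquad \theta_s=\arg Z_s,\qquad \Upsilon_s=\frac{\operatorname{Im}Z_s}{|Z_s'|},\qquad \mathcal G(u)=\Upsilon_0^{D-2}\sin^a\theta_0 .$$

**Theorem.** *Let $0<\kappa\le4$. There is a constant $0<A_\kappa<\infty$, depending only on $\kappa$, such that as $l\to0$, uniformly for $x$ and $x+l$ in the window,*
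$$G_2(l)^2=[A_\kappa+o(1)]\;l^{3-D}\int_{-b}^b\mathcal G(x+iy)\,dy.\tag{5}$$
*Moreover, for every $p>0$ there are positive constants such that, for small $l$,*
$$c_p\,l^{(3-D)/2}\le G_p(l)\le C_p\,l^{(3-D)/2}.\tag{6}$$

If specimen and window are enlarged by a factor $L$, the profile becomes $Lh(x/L)$ in law. The global width is then proportional to $L$, and Eq. (1) holds for every moment, with
$$\boxed{\;\chi=1,\qquad \chi_{loc}=\frac{3-D}{2}=1-\left\langle\frac{\varphi^2}{\pi^2-\varphi^2}\right\rangle.\;}\tag{7}$$
For example, kinks of $\pm75^\circ$ give $\chi_{loc}\simeq0.79$.

In the half-plane, read the profile at $x=t$ with $b=\lambda t$. The width is proportional to $t$, and for $l\ll t$
$$G_2^2\simeq A_\kappa\,t^{\kappa/8}\,l^{2-\kappa/8}\int_{-\lambda}^{\lambda}(1+\xi^2)^{-a/2}d\xi .$$
Hence $z=1$ and $\beta_*=\kappa/16$. The local width is obtained by averaging $G_2^2/2$ over pairs of points, which gives $w^2\simeq G_2^2/[(4-D)(5-D)]$. By Eq. (6) and Kolmogorov's criterion, $h$ has a continuous version.

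The picture behind Eq. (7) is that a column meets the crack in about $(L/l)^{D-1}$ boxes of side $l$, each adding about $\pm l$ to the height difference. These contributions are correlated, and the proof has to control their correlations.

*Conformal tools.—* We write $\mathbb E$ for the average and $\mathcal F_s$ for the history up to $s$. Constants $C$ do not depend on $l$. By Koebe's theorem, the distance from $u$ to the crack or the boundary lies between $\Upsilon_s/2$ and $2\Upsilon_s$. With $\alpha=\arg Z'$, Eq. (2) and Itô's formula give
$$d\theta=(\kappa-4)\frac{\sin\theta\cos\theta}{|Z|^2}ds+\sqrt\kappa\,\frac{\sin\theta}{|Z|}dB,\tag{8}$$
$$d\ln\Upsilon=-\frac{4\sin^2\theta}{|Z|^2}ds,\qquad d\alpha=\frac{4\sin\theta\cos\theta}{|Z|^2}ds.$$
We use five published results.

(i) *Schramm's formula* [19]. One has $\mathbb E[m(u)|\mathcal F_s]=P(\theta_s)$, where $P(\theta)=c_0\int_\theta^\pi\sin^{a-1}\vartheta\,d\vartheta$ and $P(0)=1$. By Eq. (8),
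$$dP(\theta_s)=-c_0\sqrt\kappa\,F_s(u)\,dB,\qquad F=\frac{\sin^a\theta}{|Z|}.$$

(ii) *One-point estimate* [20]. For $r\le\Upsilon_0(u)/2$, $\ \mathbb P[\Upsilon_\infty(u)\le r]\le C\,\mathcal G(u)\,r^{2-D}$, with $C$ depending only on $\kappa$.

(iii) *Multipoint estimate* [21]. For distinct $u_1,\dots,u_n$ in a compact subset of $\Omega$, the probability that $\gamma$ comes within $r$ of all of them is at most $C_nr^{n(2-D)}\prod_{j\ge2}d_j^{D-2}$. Here $d_j=\min_{i<j}|u_j-u_i|$.

(iv) *Hayman-Wu theorem* [22]. Under a conformal map of any simply connected domain onto the unit disk, the image of the part of a line lying in the domain has length bounded by an absolute constant.

(v) *Garsia-Neveu lemma* [23]. Let $J_s$ be continuous, adapted and increasing from $0$, and let $N\ge0$. If $\mathbb E[J_\infty-J_T|\mathcal F_T]\le\mathbb E[N|\mathcal F_T]$ for all stopping times $T$, then $\|J_\infty\|_p\le p\|N\|_p$ for $p\ge1$.

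*Upper bound on all moments.—* Let $\Sigma$ be the union of the two columns at $x$ and $x+l$. For $u=x+iy$ put
$$\delta(y)=m(u+l)-m(u),\qquad f_s(y)=F_s(u+l)-F_s(u).$$
The height difference is $\Delta=\int\delta\,dy$. By (i), $\mathbb E\,\delta(y)=O(l)$ and
$$\Delta-\mathbb E\Delta=-c_0\sqrt\kappa\int_0^\infty\Big[\int f_s\,dy\Big]dB_s.\tag{9}$$

Set $\rho=\max(\Upsilon,l)$. We first show that
$$|f_s(y)|\le Cl\left[\frac{F(u)}{\rho(u)}+\frac{F(u+l)}{\rho(u+l)}\right].\tag{10}$$
This is immediate if $\Upsilon\le8l$ at both points. Otherwise, Koebe's distortion theorem makes $|Z'|$, $|Z|$ and $\operatorname{Im}Z$ constant up to bounded factors along the segment $[u,u+l]$. Since $|\nabla_Z\ln F|\le(2a+1)/\operatorname{Im}Z$, we get $|f_s|\le ClF/\Upsilon$, as required.

Next consider the measure $d\mu=\sin^a\theta\,dy/\rho$ on $\Sigma$. Applying (iv) to the map $(Z-ir)/(Z+ir)$ shows that the part of $Z_s(\Sigma)$ in $|Z|\le r$ has length at most $Cr$. Because $a\ge1$, we also have $d\mu\le|Z'|\,dy/|Z|$. Each shell $r\le|Z|\le2r$ therefore has $\mu$-measure at most $C$. Summing over shells,
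$$\int_{|Z|\ge r}\frac{d\mu}{|Z|}\le\frac Cr.\tag{11}$$
This bound holds whatever the shape of the crack. Ordering pairs of points by $|Z|$, it gives
$$\Big(\int\frac{d\mu}{|Z|}\Big)^2\le C\int\frac{d\mu}{|Z|^2}.$$
By Eq. (10), the quadratic variation of the martingale (9) is thus at most $Cl^2J(l)$, where
$$J(r)=\int_0^\infty ds\int_\Sigma\frac{\sin^{1/2}\theta\;dy}{\max(\Upsilon,r)\,|Z|^2}.$$

We claim that for $p\ge1$ and $r\le1$,
$$\|J(r)\|_p\le C_p\,r^{1-D}.\tag{12}$$
By Eq. (8), the drift of $\sin^{1/2}\theta$ is
$$-\frac\kappa4\left[(a-\tfrac12)\cos^2\theta+\sin^2\theta\right]\frac{\sin^{1/2}\theta}{|Z|^2}\le-\frac\kappa8\,\frac{\sin^{1/2}\theta}{|Z|^2}.$$
The process $k_s=1/\max(\Upsilon_s,r)$ is bounded and increasing. Apply Itô's formula and optional stopping to $k\sin^{1/2}\theta$, and use $\sin\theta\le1$. For any stopping time $T$,
$$\frac\kappa8\,\mathbb E\left[\int_T^\infty\frac{k\sin^{1/2}\theta}{|Z|^2}ds\,\Big|\,\mathcal F_T\right]\le k_T+\mathbb E[k_\infty-k_T|\mathcal F_T]=\mathbb E[k_\infty|\mathcal F_T].$$
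Integrating over $\Sigma$ and using (v) gives $\|J(r)\|_p\le Cp\|N\|_p$, with $N=\int_\Sigma k_\infty\,dy$.

Let $\ell(r')$ be the length of the part of $\Sigma$ within distance $r'$ of $\gamma$. Then $N\le C+C\sum\ell(r')/r'$, where the sum runs over dyadic $r'$ between $r$ and $1$. The factors $d_j^{D-2}$ in (iii) are integrable along $\Sigma$, because $D>1$. Hence $\|\ell(r')\|_n\le C_nr'^{\,2-D}$ for every integer $n$. The sum is geometric and dominated by $r'\simeq r$, which proves Eq. (12).

The Burkholder-Davis-Gundy inequality now gives $\|\Delta\|_p\le C_pl^{(3-D)/2}$, the upper bound in Eq. (6).

*Separation of nearby points.—* Let $\Pi(u,v)=\mathbb E[m(u)-m(v)]^2$ be the probability that the crack separates $u$ from $v$. An exact formula is known for $\kappa=8/3$ [24]. For general $\kappa$ we show that
$$\Pi(u,v)=[c_\kappa+o(1)]\,\mathcal G(u)\,|u-v|^{2-D}\qquad(v\to u),\tag{13}$$
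uniformly on compact sets, with $c_\kappa>0$ *independent of the direction* of $v-u$.

Note that $\Pi$ obeys the triangle inequality. A crack that separates $u$ and $v$ crosses the segment between them, so (ii) gives
$$\Pi(u,v)\le C\,\mathcal G(u)|u-v|^{2-D}\qquad\text{for }|u-v|\le\Upsilon_0(u)/4.\tag{14}$$

Write $v-u=re^{i\omega}$ and fix a large $M$. Let $T$ be the first time at which $\Upsilon_s(u)=Mr$. Separation is impossible if $T=\infty$. Following Ref. [20], we weight the crack by the martingale $\Upsilon_s^{D-2}\sin^a\theta_s$ at $u$, stopped at $T$, and denote the new average by $\mathbb E^*$. The Markov property gives
$$\frac{\Pi(u,v)}{\mathcal G(u)r^{2-D}}=M^{2-D}\,\mathbb E^*\left[\frac{\Pi_{\mathbb H}(Z_T(u),Z_T(v))}{\sin^a\theta_T}\right],\tag{15}$$
where $\Pi_{\mathbb H}$ is the separation probability in $\mathbb H$.

Use the time $\tau$ defined by $\Upsilon=\Upsilon_0e^{-4\tau}$. Then $T$ becomes a deterministic time that diverges as $r\to0$. By Girsanov's theorem,
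$$d\theta=4\cot\theta\,d\tau+\sqrt\kappa\,dB^*,\qquad d\alpha=4\cot\theta\,d\tau .$$
The diffusion $\theta$ is recurrent in $(0,\pi)$, and its law converges to the density proportional to $\sin^{8/\kappa}\theta$.

The phase $\alpha$ mod $2\pi$ becomes uniform and independent of $\theta$. To see this, condition on the path of $|\theta-\pi/2|$. By symmetry, the signs of the excursions of $\theta$ from $\pi/2$ are independent and unbiased. Reflecting an excursion $e$ reverses its contribution $\alpha_e$ to $\alpha$. For bounded $\psi$ and an integer $n\ne0$, therefore,
$$\left|\mathbb E^*\psi(\theta_\tau)e^{in\alpha_\tau}\right|\le\sup|\psi|\;\mathbb E^*\prod_e|\cos n\alpha_e|,$$
where the product is over completed excursions. Every $\alpha_e$ is nonzero, and arbitrarily small values occur. Excursions with $|n\alpha_e|$ in some fixed closed subinterval of $(0,1)$ thus recur indefinitely, and the product tends to zero. The convergence is uniform for $\theta_0$ in compact subsets of $(0,\pi)$.

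By Koebe's theorem,
$$\frac{Z_T(v)}{|Z_T(u)|}=e^{i\theta_T}+\frac{\sin\theta_T}{M}\left[e^{i(\omega+\alpha_T)}+O(M^{-1})\right].\tag{16}$$
By Eq. (14) and the triangle inequality, dropping the error term changes $\Pi_{\mathbb H}$ by at most $CM^{-2(2-D)}\sin^a\theta_T$. The right side of Eq. (15) therefore equals $\mathbb E^*\Psi_M(\theta_T,\omega+\alpha_T)+O(M^{D-2})$, where
$$\Psi_M(\theta,\omega)=\frac{M^{2-D}}{\sin^a\theta}\;\Pi_{\mathbb H}\!\left(e^{i\theta},\,e^{i\theta}+\frac{\sin\theta}{M}e^{i\omega}\right).$$
This function is bounded and continuous, again by Eq. (14). As $r\to0$, its average tends to its stationary mean $\bar\Psi_M$, which depends on neither $u$ nor $\omega$. The upper and lower limits of Eq. (15) are thus within $O(M^{D-2})$ of $\bar\Psi_M$ for every large $M$. This proves Eq. (13), with $c_\kappa=\lim_{M\to\infty}\bar\Psi_M$.

For positivity, fix a large $M$ and use
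$$\Pi_{\mathbb H}(Z_T(u),Z_T(v))\ge|P(\theta_T(u))-P(\theta_T(v))|.$$
By Eq. (16), the right side is at least a positive constant times $1/M$ when $\sin\theta_T>1/2$ and $\sin(\omega+\alpha_T-\theta_T)>1/2$. This event has positive limiting probability, so Eq. (15) gives $c_\kappa>0$.

*Height-difference correlation function.—* Since $(\mathbb E\Delta)^2=O(l^2)$ is negligible, it remains to integrate $\operatorname{Cov}[\delta(y),\delta(y')]$. We split the integral at $|y-y'|=Rl$.

Consider first the distant pairs. The covariance equals $c_0^2\kappa\,\mathbb E\int f_s(y)f_s(y')\,ds$. By Eq. (10), these pairs contribute at most
$$Cl^2\,\mathbb E\int_0^\infty ds\iint_{|u-v|>Rl}\frac{d\mu(u)\,d\mu(v)}{|Z(u)|\,|Z(v)|}.$$
Fix a large $\Lambda$ and a small $\eta$. Call a point *regular* if $\sin\theta\ge\eta$ and $\Upsilon\le l/\eta$. There are three cases.

1. The moduli $|Z(u)|$ and $|Z(v)|$ differ by more than a factor $\Lambda$. By Eq. (11), such pairs contribute at most $Cl^2\Lambda^{-1}\,\mathbb EJ(l)$.

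2. The moduli are within a factor $\Lambda$ and both points are regular. Their hyperbolic distance is then bounded in terms of $\Lambda$ and $\eta$, and Koebe's growth theorem gives $|u-v|\le R_0(\Lambda,\eta)\,l$. No such pairs exist if $R>R_0$.

3. The moduli are within a factor $\Lambda$ and one point is irregular. Integrating over the other point with Eq. (11) leaves $C\Lambda\int d\mu/|Z|^2$ over irregular points. Where $\sin\theta<\eta$ we have $\sin^a\theta\le\eta^{1/2}\sin^{1/2}\theta$. Where $\Upsilon>l/\eta$ we have $\rho=\max(\Upsilon,l/\eta)$. The contribution is at most $Cl^2\Lambda\,\mathbb E[\eta^{1/2}J(l)+J(l/\eta)]$.

By Eq. (12), the total for $R>R_0$ and $l<\eta$ is at most
$$Cl^{3-D}\left[\Lambda^{-1}+\Lambda(\eta^{1/2}+\eta^{D-1})\right].$$
The bracket is made arbitrarily small by choosing first $\Lambda$ and then $\eta$.

For nearby pairs, put $v=u+il\xi$ with $|\xi|\le R$. Expanding the squares gives the identity
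$$2\,\mathbb E\,\delta(y)\delta(y')=\Pi(u+l,v)+\Pi(u,v+l)-\Pi(u,v)-\Pi(u+l,v+l).$$
The product of the means is $O(l^2)$, so Eq. (13) yields
$$\operatorname{Cov}[\delta(y),\delta(y')]=c_\kappa\mathcal G(u)\,l^{2-D}\left[(1+\xi^2)^{1-D/2}-|\xi|^{2-D}\right]+o(l^{2-D}).$$
The bracket is positive and decays as $|\xi|^{-D}$, so it is integrable. We integrate with $dy'=l\,d\xi$, let $l\to0$, and then let $R\to\infty$. The result is Eq. (5), with
$$A_\kappa=c_\kappa\sqrt\pi\;\frac{\Gamma[(D-3)/2]}{\Gamma[(D-2)/2]}>0 .$$

Finally, Eq. (5), the bound on $G_4$ and the Paley-Zygmund inequality show that $|\Delta|\ge c\,l^{(3-D)/2}$ with probability at least $c$, for some $c>0$. This gives the lower bound in Eq. (6) for every $p>0$ and completes the proof. ∎

*Envelopes and three-dimensional cracks.—* A profilometer does not record Eq. (4). It records the envelope $H(x)=\max\{y:x+iy\in\gamma\}$. The envelope is also anomalous, but for a different reason. For a crack joining the ends of the horizontal diameter of a disk, almost surely
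$$\lim_{l\to0}\frac1l\int[H(x+l)-H(x)]^2dx=\sum_{\rm jumps}(\text{jump of }H)^2<\infty.\tag{17}$$

Indeed, the vertical segments rising from the envelope are disjoint crosscuts of the upper piece, so their feet are ordered along $\gamma$. The curve has finite $p$-variation for $D<p<2$ [25], and hence so does $H$. Partition the axis with mesh $l$. As $l\to0$, the intervals containing a jump larger than $\eta$ contribute the squares of those jumps to the sum of squared increments. The other intervals contribute $O(\eta^{2-p})$. Averaging over shifts of the partition and letting $\eta\to0$ proves Eq. (17).

The limit is nonzero with positive probability, because $\gamma$ stays in a thin S-shaped tube with positive probability [26]. It scales as $L^2$, so the mean square increment scales as $lL$. The envelope therefore has $\chi=1$ and $\chi_{loc}=1/2$, the exponents observed for fractal fronts in Ref. [9].

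The relation $\chi_{loc}=(3-D)/2$ extends to three dimensions after an average over orientations. Let $K$ be a fragment of diameter $L$. Let $V(r)$ be the volume of the symmetric difference between $K$ and a translate by $r$, averaged over directions. Assume the scaling of a fractal surface of dimension $2<D_s<3$ [27], namely $V(r)\asymp L^3(r/L)^{3-D_s}$ for $r<L$, where $\asymp$ means equality up to bounded factors. Let $h_e(\mathbf x)$ be the thickness of $K$ along the direction $e$. Averaging over $e$ and over the direction of $\mathbf l\perp e$, we obtain for $l\ll L$
$$\frac1{L^2}\Big\langle\int[h_e(\mathbf x+\mathbf l)-h_e(\mathbf x)]^2d^2x\Big\rangle\asymp l^{4-D_s}L^{D_s-2}.\tag{18}$$

The proof is the classical gain of half a derivative under projection. Set $L=1$ and $\sigma=3-D_s$, and let $I(\mathbf k)$ be the squared modulus of the Fourier transform of the indicator of $K$. By Plancherel's theorem, $V(r)\asymp\int I\min(1,k^2r^2)\,d^3k$. By the Fourier slice theorem, the left side of Eq. (18) is $\asymp\int I\,k^{-1}\min(1,k^2l^2)\,d^3k$.

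The upper bound on $V$ shows that the octave around $k\ge1$ has weight $O(k^{-\sigma})$. Summing over octaves bounds Eq. (18) by $Cl^{1+\sigma}$, since $\sigma<1$. Modes outside $\Lambda^{-1}<kl<\Lambda$ contribute only $O[l^\sigma(\Lambda^{-\sigma}+\Lambda^{\sigma-2})+l^2]$ to $V(l)$. For large $\Lambda$, the remaining modes must therefore have weight of order $l^\sigma$, which gives the matching lower bound. Thus $\chi_{loc}=(4-D_s)/2$, which is Eq. (7) with $D=D_s-1$.

*Conclusions.—* The double scaling proposed in Ref. [2] follows from antiplane elasticity, local symmetry and independent kinks. For the area-preserving profile it holds with the same exponents for all moments and without jumps, the combination seen numerically in Ref. [5]. The size dependence is a power law because it is set by the fractal dimension of the crack, through $\chi-\chi_{loc}=(D-1)/2$.

Two physical consequences follow. First, in this model the global exponent is universal and the local one records the microstructure, through Eq. (7). The local exponent is nevertheless confined to $[3/4,1)$ as long as the crack does not touch itself. Second, the local exponent depends on how overhangs are read. The same crack gives $(3-D)/2$ by thickness and $1/2$ by envelope, a difference that could be tested by combining radiography with profilometry.

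The kink law is a modeling assumption, and we have not derived it from the fuse model. In three dimensions, Eq. (18) assumes the fractal geometry rather than deriving it. A derivation of $\chi>1$ for tensile cracks remains open.
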